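\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Des}{\mathcal{D}(\pi)}
\newcommand{\eps}{\varepsilon}

\title{Exact and stable characterizations of pivotal sampling\\
along an arbitrary tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chauvet proved in 2012 that ordered pivotal sampling and Deville's
systematic sampling induce the same design. We characterize the pivotal
design without reference to a competing algorithm, for duels arranged along
any binary tree. Among the designs which have the prescribed inclusion
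probabilities and respect, up to rounding, the expected sample size in every
node of the tree, it is the only Markov design, the only Rayleigh design, and
the only design of maximum entropy. It is also determinantal, with a kernel
which projects on explicit Haar vectors, so that its inclusion probabilities
of all orders are available in closed form. The characterization is stable:
a strongly Rayleigh design which nearly respects these sample sizes is close
to the pivotal design in total variation, and we find the optimal exponent.
Finally, when the units are sorted by $y_k/\pi_k$, the variance under ordered
pivotal sampling is at most three times that under any fixed-size design with
the same inclusion probabilities which satisfies the Sen--Yates--Grundy
conditions.
\end{abstract}

\section{Introduction}

Pivotal sampling (Deville and Till\'e~\cite{devtil98}) selects a sample of
fixed size with prescribed inclusion probabilities through a sequence of
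duels between units. It was introduced independently in computer science by
Srinivasan~\cite{sri01}. In the ordered version, the survivor of each duel
meets the next unit of a list. More generally, the duels may follow any
binary tree, which we call a \textit{tournament}. The sample size in every
node of the tree then equals its expectation up to rounding. This is useful
when the population is divided into nested domains, and it is exploited in
approximation algorithms; see for example Byrka et al.~\cite{byr26}.

The algorithm is simple, but it does not display the design which it
produces. Chauvet~\cite[Theorem~5.1]{cha12} showed that the ordered version
has the same design as Deville's systematic sampling, and obtained its
second-order inclusion probabilities in this way. He later proved the same
equivalence for the sequential method of Chromy~\cite{chr79},
see~\cite{cha19}. Naor, Srinivasan and Wajc~\cite{nao23} gave an online
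version of Srinivasan's procedure. Each of these results concerns particular
algorithms run along a list. In another direction, Dubhashi, Jonasson and
Ranjan~\cite{dub07} studied the negative dependence of pivotal sampling, and
Br\"and\'en and Jonasson~\cite{brajon12} proved that it has the strong
Rayleigh property.

We identify the properties which force a design to be pivotal, for any
tournament. Consider the designs with the prescribed inclusion probabilities
which round the expected sample size in every node. Theorem~\ref{main} shows
that each of three conditions singles out the pivotal design among them: a
Markov property, the Rayleigh property, and maximum entropy. The first
condition gives the equivalence theorems of \cite{cha12} and \cite{cha19} in a
few lines. The second provides a converse to the theorem of Br\"and\'en and
Jonasson. Theorem~\ref{main} also shows that the pivotal design is
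determinantal, which gives the inclusion probabilities of every order.
Theorem~\ref{stable} extends the characterization to designs which round the
sample sizes only approximately. The tournament is always fixed before
sampling: rules which choose a duel from the outcome of earlier ones, such as
the local pivotal methods, are not covered.

Several ingredients have precedents. Determinantal sampling designs were
introduced by Loonis and Mary~\cite{loomar19}, who built from an ordered list
a projection matrix $P^{\Pi}$ with prescribed diagonal; see also
Loonis~\cite{loo23}. For a list, our kernel is a construction of the same
kind, and we do not claim the matrix itself as new in that case. Its vectors
are the unbalanced Haar vectors of Girardi and Sweldens~\cite{girswe97}. The
two types of duel correspond to the parallel and series extensions of matroid
theory, and the series-parallel matroids attached to trees appear in
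Speyer~\cite{spe08}. Br\"and\'en and Gonz\'alez D'Le\'on~\cite{bragon10} showed
that the support of a stable polynomial puts strong constraints on its
coefficients, which is a phenomenon close to our Rayleigh characterization.

Section~\ref{secnot} contains the notation. The pivotal design of a tournament
is studied in Section~\ref{secpiv}, and determinantal and Rayleigh designs in
Section~\ref{secdet}. The main theorems and the inclusion probabilities are
obtained in Section~\ref{secmain}. Section~\ref{secint} deals with entropy and
variance, and uses a population of four units to show the limits of the
results.

\section{Notation}\label{secnot}

Let $U=\{1,\ldots,N\}$ and $[k]=\{1,\ldots,k\}$. We fix probabilities
$0<\pi_k<1$ whose sum $n$ is an integer. A \textit{design} is the law $q$ of a
random subset $S\subset U$ of size $n$. We write $I_k$ for the indicator of
$\{k\in S\}$, and $\Des$ for the set of designs such that $E(I_k)=\pi_k$ for
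all $k$. The entropy of $q$ is $H(q)=-\sum_s q(s)\log q(s)$. The law of a
variable is denoted by $\Law(\cdot)$, and the total variation distance by
$d(\mu,\nu)=\sum_x\{\mu(x)-\nu(x)\}^+$.

For $A\subset U$, let $m_A$ and $r_A\in[0,1)$ be the integer and fractional
parts of $\pi(A)=\sum_{k\in A}\pi_k$, and let
\[
S_A=S\cap A,\qquad \xi_A=|S_A|-m_A .
\]
For $q\in\Des$ we have $E(\xi_A)=r_A$. Since $\xi_A$ is an integer, the
\textit{excess variance}
\begin{equation}\label{excess}
\eps_A=\Var(|S_A|)-r_A(1-r_A)=E\{\xi_A(\xi_A-1)\}
\end{equation}
is nonnegative. It vanishes if and only if
$|S_A|\in\{\lfloor\pi(A)\rfloor,\lceil\pi(A)\rceil\}$ almost surely, and we
then say that $q$ \textit{rounds} $A$. Since the sample size is fixed, $\xi_A$
is a function of $S_{U\setminus A}$. We put
\[
\beta_A=E\,d\bigl(\Law(S_A\mid S_{U\setminus A}),\Law(S_A\mid\xi_A)\bigr).
\]
We say that $q$ is \textit{Markov at} $A$ if $\beta_A=0$, that is, if $S_A$ and
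$S_{U\setminus A}$ are independent given $|S_A|$.

A \textit{tournament} $T$ is a rooted binary tree whose nodes are subsets of
$U$. The root is $U$, the leaves are the singletons, and each internal node $A$
is the disjoint union of its two children $A'$ and $A''$. The set of internal
nodes is denoted by $T^\circ$. The \textit{ordered tournament} is the one with
$T^\circ=\{[2],\ldots,[N]\}$. The \textit{carry} of $A\in T^\circ$ is
$c_A=m_A-m_{A'}-m_{A''}\in\{0,1\}$, so that
\begin{equation}\label{carry}
r_{A'}+r_{A''}=r_A+c_A,\qquad \xi_{A'}+\xi_{A''}=\xi_A+c_A .
\end{equation}
The carries of the internal nodes contained in a node $A$ add up to $m_A$. For
a child $B$ of $A$, we define $\theta_B$ by
\begin{equation}\label{theta}
r_B-c_A=\theta_B\,(r_A-c_A).
\end{equation}
Thus $\theta_B=r_B/r_A$ if $c_A=0$, and $\theta_B=(1-r_B)/(1-r_A)$ if $c_A=1$.
If $r_A=c_A=0$, both sides of (\ref{theta}) vanish and we take $\theta_B=1/2$.
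In all cases, $\theta_{A'}$ and $\theta_{A''}$ are nonnegative with sum $1$.

\section{Pivotal sampling along a tournament}\label{secpiv}

In Algorithm~\ref{alg}, each node $A$ sends to the next round one unit $J_A$,
which holds the residual probability $r_A$.

\begin{algo}[Pivotal sampling along $T$ with parameter $\pi$]\label{alg}
\leavevmode
\begin{enumerate}
\item For each leaf, let $J_{\{k\}}=k$.
\item Visit the internal nodes, children before parents. At the node $A$,
choose a child $B$ with probability $\theta_B$, independently of all other
choices, and let $J_A=J_B$. The unit sent by the other child is selected if
$c_A=1$, and rejected if $c_A=0$.
\item Reject $J_U$.
\end{enumerate}
\end{algo}

Step 2 is the usual duel. If $r_{A'}+r_{A''}<1$, then $J_{A'}$ survives with
probability $r_{A'}/(r_{A'}+r_{A''})$. Otherwise, $J_{A'}$ is selected with
probability $(1-r_{A''})/(2-r_{A'}-r_{A''})$. A unit with residual probability
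$0$ is kept for notational convenience only: it loses against any unit with a
positive residual, and is always rejected in the end. We denote the resulting
design by $p_T$. The ordered tournament gives ordered pivotal sampling.

Let $\mathcal R_T$ be the set of samples $s$ such that
$|s\cap A|\in\{\lfloor\pi(A)\rfloor,\lceil\pi(A)\rceil\}$ for all $A\in T$.
Lemma~\ref{topdown} reads the algorithm from the root to the leaves.

\begin{lemma}\label{topdown}
In Algorithm~\ref{alg} we have $\xi_U=0$ and, for $A\in T^\circ$,
\begin{equation}\label{rule}
(\xi_{A'},\xi_{A''})=
\begin{cases}
(\xi_A,c_A)&\text{if $A'$ is chosen at $A$,}\\
(c_A,\xi_A)&\text{if $A''$ is chosen at $A$.}
\end{cases}
\end{equation}
The design $p_T$ belongs to $\Des$, rounds every node and is Markov at every
node. Its support is $\mathcal R_T$ and, with $0^0=1$,
\begin{equation}\label{product}
p_T(s)=\prod_{A\in T^\circ}\ \prod_{B\in\{A',A''\}}
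\theta_B^{\,|\xi_B(s)-c_A|},\qquad s\in\mathcal R_T .
\end{equation}
\end{lemma}

\begin{proof}
The units of $A\setminus\{J_A\}$ are decided at the internal nodes contained in
$A$, so that exactly $m_A$ of them are selected. Hence
$\xi_A=I_{J_A}\in\{0,1\}$, which gives $\xi_U=0$ and (\ref{rule}). By
(\ref{rule}), $\xi_A$ only depends on the choices made strictly above $A$.
Therefore $E(\xi_B)-c_A=\theta_B\{E(\xi_A)-c_A\}$ for a child $B$ of $A$, and
(\ref{theta}) gives $E(\xi_B)=r_B$ by induction from the root. Thus
$p_T\in\Des$, and $p_T$ rounds every node.

By (\ref{rule}) again, $S_{U\setminus A}$ and $\xi_A$ are functions of the
choices at the nodes not contained in $A$, whereas $S_A$ is a function of
$\xi_A$ and of the choices at the nodes contained in $A$. This is the Markov
property.

Let $s\in\mathcal R_T$. If $\xi_A(s)=c_A$, then (\ref{carry}) gives
$\xi_{A'}(s)=\xi_{A''}(s)=c_A$, and both choices at $A$ agree with $s$.
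Otherwise, exactly one child $B$ has $\xi_B(s)\ne c_A$, and this child must be
chosen. This proves (\ref{product}). Finally, $\theta_B=0$ implies
$r_B=c_A=0$, and then $\xi_B(s)=0$. The product is therefore positive.
\end{proof}

The next lemma bounds the distance from an arbitrary design to $p_T$ by its
defects of rounding and of conditional independence.

\begin{lemma}\label{compare}
For any $q\in\Des$, with $\beta_A$ and $\eps_A$ computed under $q$,
\[
d(q,p_T)\le\sum_{A\in T}(\beta_A+4\eps_A).
\]
\end{lemma}

\begin{proof}
List the internal nodes as $A_1,\ldots,A_{N-1}$, parents before children, and
let $Z_i=(\xi_{A_i'},\xi_{A_i''})$. These variables determine $S$. Fix $i$, and
write $A=A_i$ and $Z_{<i}=(Z_1,\ldots,Z_{i-1})$. The vector $Z_{<i}$ determines
$\xi_A$. It is a function of $S_{U\setminus A}$, because each node involved in
it contains $A$ or is disjoint from $A$. Under $p_T$, the law of $Z_i$ given
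$Z_{<i}$ is the law $P_A(\cdot\mid\xi_A)$ described by (\ref{rule}).

Couple the two sequences step by step, using a maximal coupling as long as they
agree. The probability that they first disagree at step $i$ is at most
\[
E_q\bigl[1\{\xi_A\in\{0,1\}\}\,
d\bigl(\Law_q(Z_i\mid Z_{<i}),P_A(\cdot\mid\xi_A)\bigr)\bigr].
\]
Since $Z_i$ is a function of $S_A$, the convexity of $d$ gives
$E_q\,d(\Law_q(Z_i\mid Z_{<i}),\Law_q(Z_i\mid\xi_A))\le\beta_A$. The last display
is thus at most $\beta_A+\rho_A$, where
\[
\rho_A=\sum_{j=0}^1q(\xi_A=j)\,
d\bigl(\Law_q(Z_i\mid\xi_A=j),P_A(\cdot\mid j)\bigr).
\]

Let $(x,x',x'')$ be $(\xi_A,\xi_{A'},\xi_{A''})$ if $c_A=0$, and
$(1-\xi_A,1-\xi_{A'},1-\xi_{A''})$ if $c_A=1$. In both cases $x=x'+x''$,
$E(x')=\theta_{A'}E(x)$ and $E(x'')=\theta_{A''}E(x)$. The change
$w\mapsto1-w$ leaves $w(w-1)$ invariant. Under $P_A$, the pair $(x',x'')$ is
$(0,0)$ when $x=0$, and is $(1,0)$ or $(0,1)$ with probabilities $\theta_{A'}$
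and $\theta_{A''}$ when $x=1$. Any integer variable $w$ satisfies
\begin{equation}\label{integer}
q(w\notin\{0,1\})\le\tfrac12E\{w(w-1)\},\qquad
|q(w=1)-E(w)|\le E\{w(w-1)\}.
\end{equation}
The value $x=0$ therefore contributes
$q(x=0,x'\neq0)\le(\eps_{A'}+\eps_{A''})/2$ to $\rho_A$. The value $x=1$
contributes $\{\theta_{A'}q(x=1)-q(x'=1,x''=0)\}^+$, plus the symmetric term.
Now
\[
q(x'=1,x''=0)\ge q(x'=1)-q(x=2)-q(x''\notin\{0,1\}),
\]
so that, by (\ref{integer}),
\[
\theta_{A'}q(x=1)-q(x'=1,x''=0)\le
\theta_{A'}\eps_A+\eps_{A'}+\tfrac12(\eps_A+\eps_{A''}).
\]
Adding the three contributions gives
$\rho_A\le2(\eps_A+\eps_{A'}+\eps_{A''})$. Each node occurs at most once as a
parent and once as a child, and the result follows by summing over $i$.
\end{proof}

\section{Determinantal and Rayleigh designs}\label{secdet}

A design is \textit{determinantal} with kernel $K$, a Hermitian matrix, if
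$q(s\subset S)=\det K_{|s}$ for all $s\subset U$, where $K_{|s}$ is the
principal submatrix indexed by $s$. It satisfies the
\textit{Sen--Yates--Grundy (SYG) conditions} if $\Cov(I_k,I_l)\le0$ for all
$k\ne l$. It is \textit{Rayleigh} if, for all positive weights $w_k$, the design
proportional to $q(s)\prod_{k\in s}w_k$ satisfies the SYG conditions. It is
\textit{strongly Rayleigh} if $\sum_sq(s)\prod_{k\in s}z_k\neq0$ whenever all
the $z_k$ have positive imaginary parts. We use two known results.

\begin{itemize}
\item[(F1)] (Borcea, Br\"and\'en and Liggett~\cite{bbl09}.) Determinantal
designs are strongly Rayleigh, and strongly Rayleigh designs are Rayleigh.
Under a strongly Rayleigh design, $|S_A|$ has the law of a sum of independent
Bernoulli variables. Its probabilities thus form a log-concave sequence without
internal zeros.
\item[(F2)] (Feder and Mihail~\cite{fedmih92}; see also
\cite[Section~4]{bbl09}.) Suppose that a fixed-size design, and all the designs
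obtained from it by conditioning on the values of some indicators, satisfy the
SYG conditions. Then all these designs are negatively associated: increasing
functions of disjoint sets of indicators have nonpositive covariance.
\end{itemize}
Conditioning on $I_k$ is a limit of reweightings, with $w_k\to0$ or
$w_k\to\infty$. Hence (F2) applies to every Rayleigh design.

We first attach a kernel to the tournament. Let $e_{\{k\}}$, $k\in U$, be the
canonical basis of $\mathbb R^N$. For $A\in T^\circ$, define recursively
\begin{equation}\label{haar}
e_A=\sqrt{\theta_{A'}}\,e_{A'}+\sqrt{\theta_{A''}}\,e_{A''},\qquad
h_A=\sqrt{\theta_{A''}}\,e_{A'}-\sqrt{\theta_{A'}}\,e_{A''}.
\end{equation}
Each step is an orthogonal change of basis in a plane, so that $e_U$ and the
Haar vectors $h_A$ form an orthonormal basis. Exactly $n$ nodes have carry $1$.
Therefore
\begin{equation}\label{kernel}
K_T=\sum_{A\in T^\circ:\ c_A=1}h_Ah_A^\top
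\end{equation}
is an orthogonal projection of rank $n$.

\begin{lemma}\label{det}
The design $p_T$ is determinantal with kernel $K_T$.
\end{lemma}

\begin{proof}
For $A\in T$, let $\omega_A^0$ be the exterior product, in some order, of the
$m_A$ vectors $h_B$ with $B\subset A$ and $c_B=1$. An empty product is $1$. Let
$\omega_A^1=e_A\wedge\omega_A^0$. For $A\in T^\circ$ and $c=c_A$, equation
(\ref{haar}) and the identity $e_A\wedge h_A=-e_{A'}\wedge e_{A''}$ give, both
for $c=0$ and for $c=1$,
\begin{align*}
\omega_A^{c}&=\pm\,\omega_{A'}^{c}\wedge\omega_{A''}^{c},\\
\omega_A^{1-c}&=\pm\sqrt{\theta_{A'}}\;\omega_{A'}^{1-c}\wedge\omega_{A''}^{c}
\pm\sqrt{\theta_{A''}}\;\omega_{A'}^{c}\wedge\omega_{A''}^{1-c}.
\end{align*}
For $s\subset A$, let $\mu_A^j(s)$ be the square of the coefficient of
$\bigwedge_{k\in s}e_{\{k\}}$ in $\omega_A^j$. The two terms in the second line
involve different values of $|s\cap A'|$, so that no cross term appears, and
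\[
\mu_A^{c}=\mu_{A'}^{c}\otimes\mu_{A''}^{c},\qquad
\mu_A^{1-c}=\theta_{A'}\,\mu_{A'}^{1-c}\otimes\mu_{A''}^{c}
+\theta_{A''}\,\mu_{A'}^{c}\otimes\mu_{A''}^{1-c}.
\]
At a leaf, $\mu^0_{\{k\}}$ and $\mu^1_{\{k\}}$ are the point masses at
$\emptyset$ and $\{k\}$. By induction, $\mu_A^j$ is the law of $S_A$ when the
rule (\ref{rule}) is started from $\xi_A=j$. In particular $p_T=\mu_U^0$.

Let $M$ be the $N\times n$ matrix whose columns are the $h_A$ with $c_A=1$, so
that $K_T=MM^\top$. We have shown that $p_T(s)$ is the square of the minor of
$M$ with rows in $s$. With $X=\operatorname{diag}(x_1,\ldots,x_N)$, the
Cauchy--Binet formula gives
\[
E\prod_{k\in S}(1+x_k)=\det\{M^\top(\mathrm{Id}+X)M\}
=\det(\mathrm{Id}+XK_T).
\]
It remains to compare the coefficients of $\prod_{k\in s}x_k$.
\end{proof}

We now show that, for a Rayleigh design, the dependence between a domain and
its complement is controlled by the variance of the sample size in the domain.
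The proof combines a monotone coupling of conditional laws, as in Pemantle and
Peres~\cite{pemper14}, with conditioning on randomly chosen coordinates, as in
Raghavendra and Tan~\cite{ragtan12}. We put $\kappa=1+\log N$.

\begin{lemma}\label{mixing}
Let $\mu$ be a Rayleigh design and $A\subset U$. Let $\nu$ be the product of
the laws of $S_A$ and $S_{U\setminus A}$ under $\mu$. Then
$d(\mu,\nu)\le2\kappa\Var_\mu(|S_A|)$.
\end{lemma}

\begin{proof}
Let $a=|A|$ and $Y=S_{U\setminus A}$. Reveal the indicators of the units of $A$
in a uniformly random order, independent of $S$. Let $\mathcal G_i$ record the
first $i$ units and their indicators, and let
$\lambda_i=\Law(Y\mid\mathcal G_i)$. Then
\[
d(\mu,\nu)=E\,d(\lambda_a,\lambda_0)\le
\sum_{i=0}^{a-1}E\,d(\lambda_{i+1},\lambda_i).
\]
Condition on $\mathcal G_i$ and on the next unit $k$, and let
$u=E(I_k\mid\mathcal G_i)$. Suppose that $0<u<1$, and let $\lambda^0$ and
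$\lambda^1$ be the laws of $Y$ given, in addition, $I_k=0$ and $I_k=1$. The
conditional expectation of $d(\lambda_{i+1},\lambda_i)$ is
$2u(1-u)\,d(\lambda^0,\lambda^1)$. By (F2), $\lambda^0$ stochastically
dominates $\lambda^1$. By Strassen's theorem they have a coupling with
$Y^1\subset Y^0$, so that $d(\lambda^0,\lambda^1)\le E|Y^0|-E|Y^1|$. The
conditional expectation is thus at most
\[
-2\Cov(I_k,|Y|\mid\mathcal G_i)=2\Cov(I_k,|S_A|\mid\mathcal G_i).
\]
This bound also holds if $u\in\{0,1\}$. Its average over the $a-i$ possible
units $k$ is $2\Var(|S_A|\mid\mathcal G_i)/(a-i)$. We conclude with
$E\Var(|S_A|\mid\mathcal G_i)\le\Var(|S_A|)$ and
$\sum_{i<a}(a-i)^{-1}\le\kappa$.
\end{proof}

A design which rounds $A$ may have $\Var(|S_A|)$ as large as $1/4$. A
reweighting removes this unavoidable part of the variance, and leaves only the
excess.

\begin{lemma}\label{rigid}
Let $q\in\Des$ and $A\subset U$.
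\begin{enumerate}
\item[\textup{(i)}] If $q$ is Rayleigh and rounds $A$, then $q$ is Markov at
$A$.
\item[\textup{(ii)}] If $q$ is strongly Rayleigh, then
$\beta_A\le(8\kappa+1)\sqrt{\eps_A/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_j=q(\xi_A=j)$. When $P_j>0$, let $\beta_{A,j}$ be the distance between
the law of $(S_A,S_{U\setminus A})$ given $\xi_A=j$ and the product of its two
marginals. Then $\beta_A=\sum_jP_j\beta_{A,j}$.

Fix such a $j$ and $t>0$. The design $\mu(s)\propto q(s)\,t^{|s\cap A|}$ is
Rayleigh, and has the same conditional law as $q$ given $\xi_A=j$. Let $\nu$ be
as in Lemma~\ref{mixing}, and let $G$ be the event that $|S_A|=m_A+j$ and
$|S_{U\setminus A}|=n-m_A-j$. Then $\nu(\cdot\mid G)$ is the product of the
marginals of $\mu(\cdot\mid G)$, and $\nu(G)=\mu(G)^2\le\mu(G)$. Hence
\[
\beta_{A,j}=\sum_{s\in G}
\Bigl\{\frac{\mu(s)}{\mu(G)}-\frac{\nu(s)}{\nu(G)}\Bigr\}^+
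\le\frac{d(\mu,\nu)}{\mu(G)}.
\]
Lemma~\ref{mixing} and the inequality $\Var_\mu(|S_A|)\le E_\mu\{(\xi_A-j)^2\}$
yield
\begin{equation}\label{tilt}
\beta_{A,j}\le2\kappa\sum_{i\ne0}i^2\,t^{i}\,\frac{P_{j+i}}{P_j}
\qquad\text{for all }t>0.
\end{equation}
If $j$ is the smallest or the largest possible value of $\xi_A$, we let $t\to0$
or $t\to\infty$, and obtain $\beta_{A,j}=0$. This proves (i).

Suppose that $q$ is strongly Rayleigh, and let
$\eta=\sqrt{P_{j-1}P_{j+1}}/P_j$. We claim that $\beta_{A,j}\le8\kappa\eta$. If
$\eta=0$, then $j$ is an extreme value by (F1), and the claim has just been
proved. It is trivial if $\eta>1/8$. Otherwise, take
$t=\sqrt{P_{j-1}/P_{j+1}}$. Log-concavity gives
$t^iP_{j+i}/P_j\le\eta^{|i|}$ for all $i$, and (\ref{tilt}) gives
\[
\beta_{A,j}\le4\kappa\,\frac{\eta(1+\eta)}{(1-\eta)^3}\le8\kappa\eta .
\]
We use the claim for $j\in\{0,1\}$, and $\beta_{A,j}\le1$ for the other values.
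With $Q=q(\xi_A\notin\{0,1\})$, the Cauchy--Schwarz inequality gives
\[
\beta_A\le8\kappa\bigl(\sqrt{P_{-1}P_1}+\sqrt{P_0P_2}\bigr)+Q
\le(8\kappa+1)\sqrt Q .
\]
Since $Q\le\eps_A/2$ by (\ref{integer}), this proves (ii).
\end{proof}

\section{Characterization and inclusion probabilities}\label{secmain}

The lemmas of the last two sections combine into the main theorem.

\begin{theo}\label{main}
Let $T$ be any tournament and $q\in\Des$. The following statements are
equivalent.
\begin{enumerate}
\item[\textup{(a)}] $q$ is the pivotal design $p_T$.
\item[\textup{(b)}] $q$ is determinantal with the kernel $K_T$ of
\textup{(\ref{kernel})}.
\item[\textup{(c)}] $q$ rounds every node of $T$ and is Rayleigh.
\item[\textup{(d)}] $q$ rounds every node of $T$ and is Markov at every node of
$T$.
\item[\textup{(e)}] $q$ has maximum entropy among the designs of $\Des$ which
round every node of $T$.
\end{enumerate}
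\end{theo}

\begin{proof}
The inclusion probabilities of all orders determine a design, so that (a) and
(b) are equivalent by Lemma~\ref{det}. They imply (c) by Lemma~\ref{topdown}
and (F1). Lemma~\ref{rigid}(i) shows that (c) implies (d), and
Lemma~\ref{compare} shows that (d) implies (a).

Let $q\in\Des$ round every node. It is supported in $\mathcal R_T$, and
$E_q|\xi_B-c_A|=|r_B-c_A|=\theta_B|r_A-c_A|$ for each child $B$ of $A$. By
(\ref{product}), with $0\log0=0$,
\begin{equation}\label{cross}
-\sum_sq(s)\log p_T(s)=-\sum_{A\in T^\circ}|r_A-c_A|\,
(\theta_{A'}\log\theta_{A'}+\theta_{A''}\log\theta_{A''}).
\end{equation}
The right-hand side does not depend on $q$. Taking $q=p_T$ shows that it equals
$H(p_T)$. Consequently
\begin{equation}\label{kl}
H(p_T)-H(q)=\sum_sq(s)\log\frac{q(s)}{p_T(s)},
\end{equation}
which is positive unless $q=p_T$. Thus (a) and (e) are equivalent.
\end{proof}

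Lemma~\ref{compare} is a quantitative form of the implication from (d) to (a).
For strongly Rayleigh designs, the distance to $p_T$ is controlled by the excess
variances alone, which only involve inclusion probabilities of orders one and
two.

\begin{theo}\label{stable}
For any tournament $T$ and any strongly Rayleigh design $q\in\Des$,
\[
d(q,p_T)\le9(1+\log N)\sum_{A\in T}
\bigl\{\Var_q(|S\cap A|)-r_A(1-r_A)\bigr\}^{1/2}.
\]
No bound of this form holds with an exponent larger than $1/2$, whatever the
constant, even for determinantal designs with $N=4$.
\end{theo}

\begin{proof}
The bound is trivial if some $\eps_A$ exceeds $1/4$. Otherwise
$4\eps_A\le2\sqrt{\eps_A}$, and the bound follows from Lemmas~\ref{compare}
and~\ref{rigid}(ii), since $(8\kappa+1)/\sqrt2+2\le9\kappa$. The last assertion
is proved in Section~\ref{secsmall}.
\end{proof}

The known equivalence theorems are instances of the implication from (d) to
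(a), for the ordered tournament.

\begin{coro}[Chauvet \cite{cha12,cha19}]\label{known}
Deville's systematic sampling and Chromy's method both induce the ordered
pivotal design.
\end{coro}

\begin{proof}
Both designs belong to $\Des$, see \cite{til06} and \cite{chr79}. Chromy's
method rounds each $[k]$, and draws $I_{k+1}$ with a probability which depends
on the past only through $|S_{[k]}|$. It therefore satisfies (d).

Let $V_k=\pi([k])$ and $V_0=0$. Let $a_i$ and $b_i$ be the distances from the
integer $i$ to the nearest $V_k$ on its left and on its right, both being $0$ if
$i$ is one of the $V_k$. Deville's method draws $w_1,\ldots,w_n$ in $[0,1)$, and
selects at step $i$ the unit $k$ such that $V_{k-1}\le i-1+w_i<V_k$. The
variable $w_1$ is uniform. The density of $w_{i+1}$ given the past is constant
on $[b_i,1)$, and depends on the past only through the event
$\{w_i\ge1-a_i\}$; see \cite[Algorithm~2]{cha12}.

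For $k<N$, write $V_k=i-1+f$ with $0\le f<1$. Then $b_{i-1}\le f\le1-a_i$ and
$\xi_{[k]}=1\{w_i<f\}$, so that $[k]$ is rounded. On the event $\{w_i<f\}$, the
law of $(w_{i+1},\ldots,w_n)$ does not depend on $(w_1,\ldots,w_i)$. Given
$w_i\ge f$, the variable $w_i$ is uniform on $[f,1)$ whatever the past, so that
$(w_i,\ldots,w_n)$ is independent of $(w_1,\ldots,w_{i-1})$. In both cases
$S_{[k]}$ and $S_{U\setminus[k]}$ are conditionally independent, and (d) holds.
\end{proof}

Condition (c) gives equivalences of a different kind. Any determinantal design
in $\Des$ which rounds all the sets $[k]$ is the ordered pivotal design, however
its kernel was built. Also, two tournaments $T$ and $\widetilde T$ give the same
design if and only if $p_T$ rounds the nodes of $\widetilde T$. By
(\ref{excess}), this can be checked from the second-order inclusion
probabilities, which we now compute. For $k\in A\in T$, let
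\[
\gamma_A(k)=\prod_{B\in T:\ k\in B\subsetneq A}\theta_B
\]
be the probability that $J_A=k$.

\begin{theo}\label{incl}
Under $p_T$, the inclusion probability of any $s\subset U$ is
$\det (K_T)_{|s}$. The diagonal entries of $K_T$ are the $\pi_k$. If $k\ne l$
and $A$ is the smallest node containing both units, then
\[
(K_T)_{kl}=(r_A-c_A)\sqrt{\gamma_A(k)\gamma_A(l)}.
\]
In particular,
$\pi_{kl}=\pi_k\pi_l-(r_A-c_A)^2\,\gamma_A(k)\,\gamma_A(l)$.
\end{theo}

\begin{proof}
The first two assertions follow from Lemmas~\ref{det} and~\ref{topdown}. For
any node $A$, the matrix $K_T$ agrees on $A\times A$ with
\[
r_A\,e_Ae_A^\top+\sum_{B\in T^\circ:\ B\subset A}c_B\,h_Bh_B^\top .
\]
Indeed, this is (\ref{kernel}) for $A=U$. It passes from $A$ to a child $B$,
because $r_Ae_Ae_A^\top+c_Ah_Ah_A^\top$ agrees on $B\times B$ with
$\{\theta_Br_A+(1-\theta_B)c_A\}e_Be_B^\top=r_Be_Be_B^\top$. For $k\in A'$ and
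$l\in A''$, it follows that
$(K_T)_{kl}=r_Ae_A(k)e_A(l)+c_Ah_A(k)h_A(l)$. Finally, (\ref{haar}) gives
$e_A(k)=\sqrt{\gamma_A(k)}$ and $h_A(k)h_A(l)=-e_A(k)e_A(l)$.
\end{proof}

For the ordered tournament, this single expression for $\pi_{kl}$ replaces the
five cases of Deville's formula, as stated in \cite[Theorem~5.2]{cha12}.

\section{Interest of the pivotal design}\label{secint}

Chauvet~\cite[Section~6]{cha12} compared ordered pivotal sampling with
systematic and simple random sampling, for equal probabilities and $N$ a
multiple of $n$. The comparisons below hold for arbitrary $\pi$, and against
whole classes of designs.

\subsection{Entropy}

The entropy of $p_T$ is the right-hand side of (\ref{cross}), and can be
computed in $O(N)$ operations. By Theorem~\ref{main}(e), the small entropy of
ordered pivotal sampling is entirely due to the rounding constraints: no further
randomization which preserves them can increase it. By (\ref{kl}), the entropy
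lost by any other design which meets these constraints is exactly its
Kullback--Leibler divergence from $p_T$. This applies, for example, to ordered
systematic sampling with unequal probabilities.

\subsection{Variance on a sorted population}

Let $z_k=y_k/\pi_k$ for a variable of interest $y$, and let
$\hat t_{y\pi}=\sum_{k\in S}z_k$ be the Horvitz--Thompson estimator of its
total. Chauvet and Ruiz-Gazen~\cite{charui17} proved that pivotal sampling is
at least as efficient as multinomial sampling. Loonis and
Mary~\cite{loomar19} and Loonis~\cite{loo23} considered the smallest variance
which a determinantal design can achieve. For fixed-size designs, the next
result gives this minimum within a factor $3$, and does so in the larger class
defined by the SYG conditions. We write $ops$ for ordered pivotal sampling.

\begin{theo}\label{three}
Assume that $z_1\le\cdots\le z_N$. For any $q\in\Des$ which satisfies the SYG
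conditions,
\[
\Var_{ops}(\hat t_{y\pi})\le3\Var_q(\hat t_{y\pi}).
\]
\end{theo}

\begin{proof}
For $1\le j<N$, write $\xi_j$ and $r_j$ for $\xi_{[j]}$ and $r_{[j]}$, and let
$v_j=r_j(1-r_j)$ and $g_j=z_{j+1}-z_j\ge0$. Summation by parts shows that
$\hat t_{y\pi}+\sum_jg_j\xi_j$ is constant. Hence
\begin{equation}\label{abel}
\Var_q(\hat t_{y\pi})=\sum_{j,l}g_jg_l\,C_q(j,l),\qquad
C_q(j,l)=\Cov_q(\xi_j,\xi_l),
\end{equation}
and similarly for $ops$. For $j\le l$, the fixed size and the SYG conditions
give $C_q(j,l)=-\sum_{k\le j}\sum_{m>l}\Cov_q(I_k,I_m)\ge0$. If $v_i=0$ for some
$j\le i\le l$, then $\xi_i$ is constant under $ops$, and $C_{ops}(j,l)=0$ by the
Markov property. It is therefore enough to compare the two sums (\ref{abel})
when $j$ and $l$ range over one maximal run of consecutive indices with
$v_j>0$.

On such a run, let $\ell_j=\log\{r_j/(1-r_j)\}$, and choose numbers $\tau_j$
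with $\tau_j-\tau_{j-1}=|\ell_j-\ell_{j-1}|/2$. By (\ref{rule}),
$C_{ops}(j,l)=\theta_{[j]}\cdots\theta_{[l-1]}v_l$ for $j\le l$. We have
$r_j>r_{j-1}$ if $c_{[j]}=0$, and $r_j<r_{j-1}$ if $c_{[j]}=1$. In both cases,
(\ref{theta}) gives
$\theta_{[j-1]}\sqrt{v_j/v_{j-1}}=e^{-(\tau_j-\tau_{j-1})}$. Thus
\begin{equation}\label{covops}
C_{ops}(j,l)=\sqrt{v_jv_l}\;e^{-|\tau_l-\tau_j|}.
\end{equation}

We next bound $C_q(j,l)$ from below. Let $j\le l$ and $u=\tau_l-\tau_j$. By
(\ref{excess}), $\Var_q(\xi_j)\ge v_j$. Since $|r_k-r_{k-1}|$ equals $\pi_k$ or
$1-\pi_k$, the SYG conditions give
\[
\Var_q(\xi_l-\xi_j)\le\sum_{j<k\le l}\pi_k(1-\pi_k)
\le\sum_{j<k\le l}|r_k-r_{k-1}|.
\]
Interpolate the $\ell_k$ linearly between the points $\tau_k$, and let
$r(\tau)$ and $v(\tau)=r(\tau)\{1-r(\tau)\}$ be the corresponding interpolations
of the $r_k$ and $v_k$. Since $\ell$ has slope $\pm2$, we have
$|dr/d\tau|=2v$ and $|d\log v/d\tau|\le2$. For any $a\in[0,u]$, it follows that
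\[
\sum_{j<k\le l}|r_k-r_{k-1}|=\int_{\tau_j}^{\tau_l}2v(\tau)\,d\tau
\le v_j(e^{2a}-1)+v_l(e^{2(u-a)}-1).
\]
The value $a=u/2+\frac14\log(v_l/v_j)$ lies in $[0,u]$, and gives the bound
$2\sqrt{v_jv_l}\,e^u-v_j-v_l$. From
$2C_q(j,l)=\Var_q(\xi_j)+\Var_q(\xi_l)-\Var_q(\xi_l-\xi_j)$ we obtain
\[
C_q(j,l)\ge v_j+v_l-\sqrt{v_jv_l}\,e^u\ge\sqrt{v_jv_l}\,(2-e^u).
\]
Since $C_q(j,l)\ge0$ and $2-e^u$ is concave, this implies
\begin{equation}\label{covq}
C_q(j,l)\ge\sqrt{v_jv_l}\,\Bigl(1-\frac{|\tau_l-\tau_j|}{\log2}\Bigr)^+ .
\end{equation}

To compare (\ref{covops}) with (\ref{covq}), let $W$ be uniform on $(0,1)$ and
$G_j=\lfloor W+\tau_j/\log2\rfloor$. The last factor in (\ref{covq}) is the
probability that $G_j=G_l$. Also $E|G_j-G_l|=|\tau_j-\tau_l|/\log2$, so that
$e^{-|\tau_j-\tau_l|}\le E(2^{-|G_j-G_l|})$ by Jensen's inequality. Let
$R_i=\sum_{j:\,G_j=i}g_j\sqrt{v_j}$. Since $\sum_{i\in\mathbb Z}2^{-|i|}=3$, we
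get
\[
\sum_{j,l}g_jg_l\,C_{ops}(j,l)\le E\sum_{i,i'}2^{-|i-i'|}R_iR_{i'}
\le3\,E\sum_iR_i^2\le3\sum_{j,l}g_jg_l\,C_q(j,l).\qedhere
\]
\end{proof}

The SYG conditions cannot be dropped. If $N=4$, $\pi_k=1/2$ and $z_k=k$, the
uniform choice between $\{1,4\}$ and $\{2,3\}$ gives a zero variance, whereas
$ops$ does not.

\subsection{A population of four units}\label{secsmall}

Take $\pi=(1/3,1/3,2/3,2/3)$ and the ordered tournament. For
$|\delta|\le1/18$, consider the design
\[
\begin{array}{c|cccccc}
s&\{1,2\}&\{1,3\}&\{1,4\}&\{2,3\}&\{2,4\}&\{3,4\}\\ \hline
q_\delta(s)&0&1/6+\delta&1/6-\delta&1/6-\delta&1/6+\delta&1/3
\end{array}
\]
By (\ref{product}), $q_0$ is the ordered pivotal design. Each $q_\delta$ belongs
to $\Des$, rounds every node and satisfies the SYG conditions. After
conditioning on one or more indicators, at most three units remain, of which at
most one is selected or at most one is rejected. The SYG conditions then hold
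automatically. By (F2), $q_\delta$ and all these conditional designs are
negatively associated. Hence the Rayleigh property in Theorem~\ref{main}(c)
cannot be weakened to conditional negative association.

Next, for small $\alpha>0$, let $\varphi$ be the acute angle such that
$2\cos^2\alpha+4\cos^2\varphi=3$. The matrix
\[
M_\alpha=\frac1{\sqrt3}
\begin{pmatrix}
\cos\alpha&\sin\alpha\\
\cos\alpha&-\sin\alpha\\
\sqrt2\cos\varphi&\sqrt2\sin\varphi\\
\sqrt2\cos\varphi&-\sqrt2\sin\varphi
\end{pmatrix}
\]
has orthonormal columns, and $M_\alpha M_\alpha^\top$ is the kernel of a
determinantal design $\tilde q_\alpha\in\Des$. This design gives probability
$\frac19\sin^2(2\alpha)$ to $\{1,2\}$, probability
$\frac29\sin^2(\varphi-\alpha)$ to each of $\{1,3\}$ and $\{2,4\}$, and
probability $\frac29\sin^2(\varphi+\alpha)$ to each of $\{1,4\}$ and $\{2,3\}$.
Since $\cos\varphi=1/2+O(\alpha^2)$, we have
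\[
\tilde q_\alpha=q_\delta+O(\alpha^2)\qquad\text{with}\qquad
\delta=-\sqrt3\,\alpha/9 .
\]
Thus $d(\tilde q_\alpha,q_0)\sim2\sqrt3\,\alpha/9$ as $\alpha\to0$, while the
only nonzero excess variance of a node is
$\eps_{\{1,2\}}=\frac29\sin^2(2\alpha)\sim8\alpha^2/9$. This proves that the
exponent $1/2$ in Theorem~\ref{stable} is optimal.

The same expansion gives
\[
\Var_{\tilde q_\alpha}(\hat t_{y\pi})-\Var_{ops}(\hat t_{y\pi})
=2\delta\,(z_2-z_1)(z_4-z_3)+O(\alpha^2),
\]
which is negative for small $\alpha$ if $z_1<z_2<z_3<z_4$. The constant $3$ in
Theorem~\ref{three} therefore cannot be replaced by $1$, even among
determinantal designs. We do not know its best value, nor whether the factor
$1+\log N$ is needed in Theorem~\ref{stable}.

\end{document}
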